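\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\QQ{{\mathbb Q}}
\def\C{{\textnormal{C}}}
\def\UC{{\textnormal{UC}}}
\def\Lip{{\textnormal{Lip}}}
\newcommand{\one}{\mathbf 1}
\newcommand{\goesru}{\xrightarrow{ru}}
\DeclareMathOperator{\Av}{Av}

\begin{document}

\title[Automatic relative uniform continuity]{Automatic relative uniform continuity of positive semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a positive semigroup on $L^p(\mu)$ $(0<p<\infty)$, or on any Banach lattice with order continuous norm, is relatively uniformly continuous if and only if its orbits are order bounded for small times and no non-zero vector is annihilated at all positive times. Neither continuity nor measurability in time is assumed. On these spaces this removes the continuity hypotheses from the extension theorem of Kandi\'c and Kaplin and from a theorem of Gl\"uck and Kaplin. Among ideals of measurable functions with $\sigma$-finite supports, the result holds exactly for those in which order convergence is stable. We also show that the extension theorem fails on general vector lattices if property $(D)$ is omitted.
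\end{abstract}

\maketitle

\section{Introduction and preliminaries}

It is a classical fact that the semigroup law improves the dependence on time: a strongly measurable semigroup on a Banach space is strongly continuous on $(0,\infty)$, see \cite[Section 10.2]{HP57}. Positivity can sometimes replace measurability. For finite stochastic matrices this goes back to W.~Doeblin \cite{Doe38}. Recently, J.~Gl\"uck \cite[Theorem 3.1]{Glu25} proved that a positive semigroup on an \emph{atomic} Banach lattice is a $C_0$-semigroup if its local orbits are relatively compact and no non-zero vector is annihilated at all positive times.

For vector lattices without a norm, M.~Kandi\'c and M.~Kaplin \cite{KK20} introduced relatively uniformly continuous semigroups, whose generators were then studied in \cite{KKF20}. Their extension theorem \cite[Theorem 5.7]{KK20} concerns vector lattices $X$ with a uniform boundedness property called property $(D)$. It states that a positive semigroup $(T(t))_{t\ge0}$ on such a lattice is relatively uniformly continuous if and only if
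\begin{enumerate}
\item[(E1)] $T(h)y\goesru y$ as $h\searrow0$ for all $y$ in some ru-dense subset of $X$, and
\item[(E2)] $\{T(t)x: 0\le t\le s\}$ is order bounded for all $x\in X$ and $s\ge0$.
\end{enumerate}
On Banach lattices, J.~Gl\"uck and M.~Kaplin \cite[Theorem 2.1]{GK24} replaced (E1) by strong continuity. E.~Emelyanov, N.~Erkur\c sun-\"Ozcan and S.~Gorokhova \cite{EEG24} carried both results over to ordered vector spaces. These theorems follow the pattern of Banach's principle (see \cite{Dob26} for a recent lattice version). A maximal estimate transfers convergence from a dense set, and the convergence on that set needs a separate hypothesis.

Our aim is to show that on many spaces the maximal estimate produces the convergence by itself. These spaces include $L^p(\mu)$ for $0<p<\infty$, $L^0(\mu)$ for $\sigma$-finite $\mu$, and all Banach lattices with order continuous norm. Property $(D)$ is known for them \cite[Theorem 5.4]{KK20}, so the gain is the removal of (E1). On each of them, (E2) alone makes every orbit relatively uniformly continuous on $(0,\infty)$, and $T(h)x\goesru Px$ as $h\searrow0$ for a positive projection $P$ with kernel $\bigcap_{t>0}\ker T(t)$. Hence (E1) can be replaced by the obviously necessary algebraic condition that this intersection is zero (Theorem \ref{main}). Even the resulting strong continuity seems to be new on $L^2(0,1)$.

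The proof looks at an orbit on a vanishing time scale and uses the divisibility of $\QQ$. Both ideas occur in \cite{Glu25}, where compactness of the orbits yields a limit semigroup. Here we have no such compactness. Instead, a Krylov--Bogolyubov type averaging yields a stationary process, which inherits a maximal inequality, and an argument in the spirit of Rokhlin's lemma shows that this process is constant. The final step from convergence in mean to order convergence is the usual one from local ergodic theory; compare \cite{GK24}.

Section \ref{sec:stable} describes the lattices that we use. In Section \ref{sec:max} we derive two estimates for the maximal operator of a semigroup, and in Section \ref{sec:shift} we treat stationary processes. The main result is proved in Section \ref{sec:auto}. In Section \ref{sec:sharp} we show that its range cannot be enlarged among function lattices or among Dedekind $\sigma$-complete Banach lattices, and that property $(D)$ cannot be deleted from the extension theorem.

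We now fix the terminology. All vector lattices are real and Archimedean. We write $x_\alpha\goesru x$ if there is a \emph{regulator} $u\in X_+$ such that, for each $\varepsilon>0$, eventually $|x_\alpha-x|\le\varepsilon u$. A set is \emph{ru-dense} if every vector is such a limit of a sequence from the set. A \emph{positive semigroup} is a family $(T(t))_{t\ge0}$ of positive linear operators with $T(0)=I$ and $T(s+t)=T(s)T(t)$. No regularity in $t$ is part of this definition. We call it
\begin{itemize}
\item \emph{relatively uniformly continuous} if $T(t)x\goesru T(s)x$ as $t\to s$ in $[0,\infty)$, for all $x\in X$ and $s\ge0$;
\item \emph{locally order bounded} if for each $x\in X$ there is $\delta>0$ such that the set $\{T(t)x:0\le t\le\delta\}$ is order bounded;
\item \emph{non-degenerate} if $\bigcap_{t>0}\ker T(t)=\{0\}$.
\end{itemize}
Local order boundedness is equivalent to (E2). Indeed, if $w$ dominates $|T(t)x|$ on $[0,\delta]$, then $\bigvee_{k=0}^nT(k\delta)w$ dominates it on $[0,(n+1)\delta]$. Our general reference on vector lattices is \cite{LZ71}.

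\section{Stable function lattices}\label{sec:stable}

In this section we introduce the spaces on which the main result holds. For a measure space $(\Omega,\Sigma,\mu)$, let $L^0(\mu)$ be the vector lattice of equivalence classes of real measurable functions.

\begin{defn}
A \emph{function lattice} is an ideal $X$ of some $L^0(\mu)$ such that each element of $X$ vanishes outside a set of $\sigma$-finite measure. It is \emph{stable} if every sequence with $x_n\downarrow0$ in $X$ satisfies $x_n\goesru0$.
\end{defn}

Stability is the classical stability of order convergence from \cite[Section 16]{LZ71}. A function lattice is Dedekind complete, the supremum of a set is the supremum of a countable subset, and $x_n\downarrow0$ means that $x_n$ decreases to zero almost everywhere.

\begin{ex}\label{examples}\hfill
\begin{enumerate}[(a)]
\item Suppose that a function lattice carries a complete metrizable locally solid topology in which $x_n\downarrow0$ implies $x_n\to0$. Given $x_n\downarrow0$, choose a subsequence for which $u=\sum_kkx_{n_k}$ converges. Then $x_n\le u/k$ for $n\ge n_k$, so the lattice is stable. This covers $L^p(\mu)$ for $0<p<\infty$, $L^0(\mu)$ for $\sigma$-finite $\mu$, and $L^p_{\rm loc}(\RR^N)$.
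\item A Banach lattice with order continuous norm is an unconditional sum of disjoint ideals with weak units. Each of these is lattice isomorphic to an ideal of $L^1$ over a probability space \cite[Proposition 1.a.9 and Theorem 1.b.14]{LT79}. Taking the disjoint union of these probability spaces represents the Banach lattice as a function lattice, which is stable by (a).
\item The compactly supported functions in $L^p(\RR)$, $0<p<\infty$, form a stable function lattice, since a regulator may be cut down to the support of $x_1$.
\end{enumerate}
\end{ex}

\section{The maximal operator}\label{sec:max}

Let $(T(t))_{t\ge0}$ be a locally order bounded positive semigroup on a function lattice $X$. Its \emph{maximal operator} is
$$Mx:=\sup_{0\le t\le1}T(t)|x|\in X_+ .$$
It is sublinear and increasing in $|x|$, and $|T(t)x|\le M^kx$ for $0\le t\le k$, $k\in\NN$.

\begin{defn}
The semigroup is \emph{order equicontinuous} if $x_n\downarrow0$ implies $Mx_n\downarrow0$.
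\end{defn}

In this case also $M^kx_n\downarrow0$ and $T(t)x_n\downarrow0$, and each rescaled semigroup $(T(at))_{t\ge0}$, $a>0$, is order equicontinuous. On a stable function lattice order equicontinuity is automatic, because $0\le x_n\le\varepsilon u$ implies $Mx_n\le\varepsilon Mu$. This is the first of only two uses of stability in the proof of the main result.

The next lemma allows us to work with integrable functions.

\begin{lemma}\label{reduction}
For $0\ne x\in X$, the ideal $Y$ generated by $\{M^kx:k\in\NN\}$ contains $x$ and is invariant under $M$ and all $T(t)$. Moreover, $Y$ is an ideal of $L^1(\lambda)$ for some finite measure $\lambda$.
\end{lemma}

\begin{proof}
If $|y|\le cM^kx$ and $t\le1$, then $|T(t)y|\le My\le cM^{k+1}x$. This gives the invariance. The union of the supports of the functions $M^kx$ is $\sigma$-finite, so it carries a probability measure $\pi$ with the same null sets as $\mu$. Choose $c_k>0$ with $\pi(M^kx>c_k)\le2^{-k}$. By the Borel--Cantelli lemma, $w=\sum_k2^{-k}c_k^{-1}M^kx$ is finite almost everywhere. Take $d\lambda=(1+w)^{-1}d\pi$.
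\end{proof}

For the rest of this section we make the following assumption.
\begin{enumerate}
\item[(A)] $X$ is an ideal of $L^1(\lambda)$, $\lambda$ is a finite measure on $\Omega$, and $(T(t))_{t\ge0}$ is a locally order bounded, order equicontinuous positive semigroup on $X$.
\end{enumerate}
For $y\in X$ we put
$$\|y\|:=\int|y|\,d\lambda,\qquad \|y\|_*:=\big\|T(1)|y|\big\| .$$
Both are lattice seminorms, additive on $X_+$, and both tend to zero along every sequence $y_n\downarrow0$.

\begin{lemma}\label{modulus}
Assume \textup{(A)}. For $w\in X_+$ and $\varepsilon>0$ there is $C>0$ such that
$$\|My\|\le\varepsilon+C\|y\|\qquad\text{and}\qquad\|My\|_*\le\varepsilon+C\|y\|_*$$
whenever $|y|\le w$.
\end{lemma}

\begin{proof}
Let $S$ be $I$ or $T(1)$, and put $p(y)=\|S|y|\|$. If there is no suitable constant for $p$, we find $y_n\in[0,w]$ with $p(My_n)>\varepsilon+2^np(y_n)$. Then $p(y_n)\le2^{-n}p(Mw)$. Put $z_k=\sup_{n\ge k}y_n$ and $z=\inf_kz_k$. From $p(z)\le p(z_k)\le\sum_{n\ge k}p(y_n)$ we get $Sz=0$. Hence $ST(t)z=T(t)Sz=0$ for every $t$. Since $Mz$ is the supremum of countably many of the vectors $T(t)z$, it follows that $p(Mz)=0$. As $M(z_k-z)\downarrow0$, we obtain
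$$\varepsilon<p(My_k)\le p(M(z_k-z))+p(Mz)\longrightarrow0,$$
a contradiction.
\end{proof}

In particular, each $T(t)$ with $t\le1$ is $\|\cdot\|$-continuous on order intervals.

Since we cannot integrate in time, we use finite averages. For $0<s\le\frac12$ and $N=\lfloor1/s\rfloor$ write
$$\Av_s[\varphi(t)]:=\frac1N\sum_{j=0}^{N-1}\varphi(js).$$
If $|\varphi|\le c$ on $[0,2]$ and $r=ks\in[0,1]$ with $k$ an integer, then $Ns\ge\frac12$ gives
\begin{equation}\label{shift}
\big|\Av_s[\varphi(t+r)]-\Av_s[\varphi(t)]\big|\le\frac{2ck}{N}\le4cr .
\end{equation}

A positive operator satisfies $T(r)(y\vee z)\ge T(r)y\vee T(r)z$. The following lemma will show that, along orbits and for small $r$, this is almost an equality at most times.

\begin{lemma}\label{defect}
Assume \textup{(A)}. For $w\in X_+$ and $\varepsilon>0$ there is $C>0$ with the following property. Let $0<s\le\frac12$, let $r\in[0,1]$ be an integer multiple of $s$, and let $G\colon[0,2]\to[-w,w]$ satisfy $G(t+r)\le T(r)G(t)$ for $t\in[0,1]$. Then
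$$\Av_s\big[\|T(r)G(t)-G(t+r)\|_*\big]\le\varepsilon+Cr .$$
\end{lemma}

\begin{proof}
For $t\in[0,1]$ put $d(t)=T(r)G(t)-G(t+r)\in[0,2Mw]$. The function
$$\varphi(\tau,t)=\int T(\tau)G(t)\,d\lambda$$
is bounded on $[0,2]^2$ by $c=\|M^2w\|$. For $\tau,t\in[0,1]$, positivity of $d(t)$ yields
$$\|T(\tau)d(t)\|=\varphi(\tau+r,t)-\varphi(\tau,t+r).$$
By \eqref{shift}, applied once in each variable, the average of this quantity over both $\tau$ and $t$ is at most $8cr$. Let $C_0$ be the constant of Lemma \ref{modulus} for $2M^2w$ and $\varepsilon$. Then
$$\|d(t)\|_*=\|T(1-\tau)T(\tau)d(t)\|\le\|M(T(\tau)d(t))\|\le\varepsilon+C_0\|T(\tau)d(t)\| .$$
Averaging over $\tau$ and $t$ proves the claim with $C=8cC_0+1$.
\end{proof}

\section{Shift invariant measures}\label{sec:shift}

In this section we show that a bounded stationary process with rational time is constant if it satisfies a maximal inequality. Semigroups of operators play no role here.

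Let $\QQ_+=\QQ\cap[0,\infty)$ and let $K=[-1,1]^{\QQ_+}$, a compact metrizable space. We denote its points by $\xi=(\xi_q)$ and define the shifts $\theta_q\colon K\to K$, $q\in\QQ_+$, by $(\theta_q\xi)_p=\xi_{p+q}$. Let $L$ be the vector sublattice of $\C(K)$ generated by the coordinate functions. Every element of $L$ is a difference of two finite maxima of linear combinations of coordinates, because such differences form a vector lattice. Note that the elements of $L$ are positively homogeneous, so the constant function $\one$ is not available.

\begin{prop}\label{stationary}
Let $\nu$ be a finite Borel measure on $K$ that is invariant under every $\theta_q$. Suppose that for each $\varepsilon>0$ there is $C_\varepsilon>0$ such that
\begin{equation}\label{maxineq}
\int\max_{q\in J}g\circ\theta_q\,d\nu\le\varepsilon+C_\varepsilon\int g\,d\nu
\end{equation}
for all finite non-empty $J\subset\QQ_+$ and all $g\in L$ with $0\le g\le1$. Then $\xi_1=\xi_0$ for $\nu$-almost every $\xi$.
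\end{prop}

\begin{proof}
\underline{Step 1}: We extend \eqref{maxineq} to a larger class of functions. Put $m(\xi)=\sup_q|\xi_q|$, and let $m_k\in L$ be the maximum of $|\xi_q|$ over the first $k$ elements of an enumeration of $\QQ_+$. The closure $\overline L$ of $L$ in $L^1(\nu)$ is a sublattice. It contains $m$, since $m_k\uparrow m$. If $g\in\overline L$, $0\le g\le m$, and $g_k\in L$ converge to $g$, then the functions $g_k^+\wedge m_k\in L$ take values in $[0,1]$ and also converge to $g$. By invariance of $\nu$, inequality \eqref{maxineq} passes to this limit. Monotone convergence in $J$ then gives
\begin{equation}\label{maxineq2}
\int\sup_{q\in\QQ_+}g\circ\theta_q\,d\nu\le\varepsilon+C_\varepsilon\int g\,d\nu\qquad(g\in\overline L,\ 0\le g\le m).
\end{equation}
The Borel sets $E$ with $m\one_E\in\overline L$ form an algebra. It contains the sets $E_{q,c}=\{\xi_q>c\,m(\xi)\}$ for $q\in\QQ_+$ and $c\in\QQ$, because $m\wedge k(\xi_q-cm)^+\uparrow m\one_{E_{q,c}}$. Enumerate these sets, and let $\mathcal P_k$ be the finite partition of $K$ generated by the first $k$ of them. Two distinct points at which $m$ has the same positive value lie in different cells of $\mathcal P_k$ for all large $k$.

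\underline{Step 2}: We consider orbits. The function $m\circ\theta_q$ is at most $m$ and has the same integral, so the two agree almost everywhere. It therefore suffices to show that
$$B=\{\xi:\ \xi_1\ne\xi_2\ \text{ and }\ m(\theta_q\xi)=m(\xi)\text{ for all }q\in\QQ_+\}$$
is a null set. Indeed, then $\xi_1=\xi_2$ almost everywhere, and invariance under $\theta_1$ gives $\xi_0=\xi_1$ almost everywhere.

For $\xi\in B$ the orbit $O(\xi)=\{\theta_q\xi:q\in\QQ_+\}$ is infinite. To see this, suppose that it has $\ell$ elements. The $\ell!$-th power of any self-map of a set with $\ell$ elements is idempotent. Applied to $\theta_{1/\ell!}$, this gives $\theta_2\xi=\theta_1\xi$, contrary to $\xi_1\ne\xi_2$.

Let $n_k(\xi)$ be the number of cells of $\mathcal P_k$ that meet $O(\xi)$. This is a Borel function of $\xi$. For $\xi\in B$ the function $m$ is a positive constant on $O(\xi)$, so Step 1 shows that $n_k(\xi)\to\infty$.

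\underline{Step 3}: Fix $k$ and $\beta\in(0,1)$. Select each cell of $\mathcal P_k$ independently with probability $\beta$, and let $E$ be the union of the selected cells. A given orbit $O(\xi)$ meets $E$ with probability $1-(1-\beta)^{n_k(\xi)}$. Apply \eqref{maxineq2} to $g=m\one_E$ and take the expectation over the finitely many possible $E$. This yields
$$\int_Bm\cdot\big(1-(1-\beta)^{n_k}\big)\,d\nu\le\varepsilon+C_\varepsilon\,\beta\int m\,d\nu .$$
Letting $k\to\infty$, then $\beta\to0$, and finally $\varepsilon\to0$, we get $\int_Bm\,d\nu=0$. Since $m>0$ on $B$, we conclude that $\nu(B)=0$.
\end{proof}

\section{Automatic continuity}\label{sec:auto}

We now combine the two preceding sections. The first step is continuity in mean at positive times.

\begin{prop}\label{mean}
Assume \textup{(A)}. Then $\|T(a+h)x-T(a)x\|\to0$ as $h\searrow0$, for all $x\in X$ and $a>0$.
\end{prop}

\begin{proof}
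After rescaling the semigroup we may assume that $a=2$. Let $(h_n)$ be a null sequence in $(0,\frac12]$. It suffices to prove the convergence along a subsequence. Put $s_n=h_n/n!$. For each fixed $q\in\QQ_+$, the number $qh_n$ is an integer multiple of $s_n$ and is at most $1$ when $n$ is large.

\underline{Step 1}: We construct an invariant measure. Put $v=M^3x$, so that $|T(t)x|\le v$ for $t\in[0,3]$. For $t\in[0,2]$ choose a measurable map $\Phi_n(t)\colon\Omega\to K$ with coordinates
$$\Phi_n(t)_q=\frac{T(t+\min\{qh_n,1\})x}{v}\qquad(q\in\QQ_+),$$
where $0/0=0$. The formula $\kappa(E)=\|v\one_E\|_*$ defines a finite measure on $\Omega$ that vanishes on $\lambda$-null sets. It satisfies $\int f\,d\kappa=\|vf\|_*$ for bounded measurable $f\ge0$. Define measures $\nu_n$ on $K$ by
$$\int f\,d\nu_n=\Av_{s_n}\Big[\int f\circ\Phi_n(t)\,d\kappa\Big]\qquad(f\in\C(K)).$$
They all have mass $\kappa(\Omega)$. From now on $n$ runs through a subsequence along which $\nu_n$ converges weak$^*$ to a measure $\nu$.

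Let $f\in\C(K)$ depend on finitely many coordinates, and let $q\in\QQ_+$. For large $n$ and all $t\in[0,1]$ we have
\begin{equation}\label{equivariance}
f\circ\theta_q\circ\Phi_n(t)=f\circ\Phi_n(t+qh_n)\quad\text{almost everywhere.}
\end{equation}
Thus \eqref{shift} gives $|\int f\circ\theta_q\,d\nu_n-\int f\,d\nu_n|\le4qh_n\|f\|_\infty\kappa(\Omega)\to0$. Such functions $f$ are dense in $\C(K)$, so $\nu$ is invariant under every $\theta_q$.

\underline{Step 2}: For $g\in L$ and $t\in[0,2]$ put $G_n(t)=v\cdot(g\circ\Phi_n(t))\in X$. We claim that, for each $q\in\QQ_+$,
\begin{equation}\label{almosthom}
\Av_{s_n}\big[\|T(qh_n)G_n(t)-G_n(t+qh_n)\|_*\big]\longrightarrow0 .
\end{equation}
Since $G_n$ depends linearly on $g$, we may assume that $g(\xi)=\max_i\sum_pa_{i,p}\xi_p$, where the maximum and the sums are finite. For large $n$ we then have
$$G_n(t)=\bigvee_iT(t)y_{i,n},\qquad\text{where }\ y_{i,n}=\sum_pa_{i,p}T(ph_n)x .$$
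Positivity gives $G_n(t+r)\le T(r)G_n(t)$ for $t,r\in[0,1]$. Moreover, $|G_n(t)|\le\|g\|_\infty v$. Hence \eqref{almosthom} follows from Lemma \ref{defect} with $w=\|g\|_\infty v$, $s=s_n$ and $r=qh_n$.

\underline{Step 3}: We verify \eqref{maxineq}. Let $C_\varepsilon$ be the constant of Lemma \ref{modulus} for $v$ and $\varepsilon$. Take $g\in L$ with $0\le g\le1$ and a finite non-empty set $J\subset\QQ_+$. Then $0\le G_n(t)\le v$, and for large $n$ and $t\in[0,1]$,
$$\bigvee_{q\in J}G_n(t+qh_n)\le MG_n(t)+\sum_{q\in J}|T(qh_n)G_n(t)-G_n(t+qh_n)| .$$
Apply $\|\cdot\|_*$ and average over $t$. By \eqref{equivariance}, Lemma \ref{modulus} and \eqref{almosthom},
$$\int\max_{q\in J}g\circ\theta_q\,d\nu_n\le\varepsilon+C_\varepsilon\int g\,d\nu_n+o(1).$$
In the limit we obtain \eqref{maxineq}.

\underline{Step 4}: Proposition \ref{stationary} now yields
$$\Av_{s_n}\big[\|T(t+h_n)x-T(t)x\|_*\big]=\int|\xi_1-\xi_0|\,d\nu_n\longrightarrow\int|\xi_1-\xi_0|\,d\nu=0 .$$
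So there are $t_n\in[0,1]$ such that $y_n=T(t_n+h_n)x-T(t_n)x$ satisfies $\|y_n\|_*\to0$. Since $|y_n|\le2v$, Lemma \ref{modulus} gives
\[\|T(2+h_n)x-T(2)x\|=\|T(1)T(1-t_n)y_n\|\le\|My_n\|_*\longrightarrow0.\qedhere\]
\end{proof}

Next we pass to order convergence and describe the behaviour at time zero. The following theorem holds on every function lattice, stable or not.

\begin{thm}\label{order}
Let $(T(t))_{t\ge0}$ be a locally order bounded, order equicontinuous positive semigroup on a function lattice $X$. Then there is a positive projection $P$ on $X$ such that the following assertions hold.
\begin{enumerate}[\upshape(i)]
\item $T(t)P=PT(t)=T(t)$ for $t>0$, and $\ker P=\bigcap_{t>0}\ker T(t)$.
\item For each $x\in X$ we have $\sup_{0<h\le\delta}|T(h)x-Px|\downarrow0$ as $\delta\searrow0$.
\item For each $x\in X$ and $k\in\NN$ we have
$$\sup\{|T(t)x-T(s)x|:\ s,t\in(0,k],\ |t-s|\le\delta\}\downarrow0\qquad\text{as }\delta\searrow0 .$$
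\end{enumerate}
\end{thm}

\begin{proof}
For $y\in X$ and $0<\delta\le1$ put
$$\omega_\delta(y)=\sup_{0\le h\le\delta}|T(h)y-y|,\qquad\omega(y)=\inf_\delta\omega_\delta(y).$$
Then $X_0=\{y:\omega(y)=0\}$ is a subspace. The main task is to prove, for each $x\in X$, that
\begin{equation}\label{claim}
T(t)x\in X_0\ \text{ for all }t>0,\quad\text{and some }z\in X_0\text{ satisfies }T(t)z=T(t)x\text{ for all }t>0 .
\end{equation}
For this purpose Lemma \ref{reduction} allows us to assume (A). The inequality $\omega(y)\le\omega(y')+2M(y-y')$ and Lemma \ref{modulus} show that $X_0$ contains the $\|\cdot\|$-limit of every order bounded convergent sequence in $X_0$.

Let $a>0$ and $y=T(a)x$. For $t,h\in[0,1]$ we have $\|T(t+h)y-T(t)y\|\le\|M(T(h)y-y)\|$. By Proposition \ref{mean} and Lemma \ref{modulus}, the orbit of $y$ is therefore $\|\cdot\|$-continuous on $[0,1]$. For $0<\eta\le\frac12$ consider the Riemann integral
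$$y_\eta=\frac1\eta\int_0^\eta T(t)y\,dt$$
in $L^1(\lambda)$. The corresponding Riemann means lie in $[-My,My]$. Hence $y_\eta$ lies in this interval, and $T(h)$, being continuous on it, commutes with the integral. For $0\le h\le\eta$ we get
$$|T(h)y_\eta-y_\eta|=\frac1\eta\Big|\int_\eta^{\eta+h}T(t)y\,dt-\int_0^hT(t)y\,dt\Big|\le\frac{2h}\eta My .$$
Thus $y_\eta\in X_0$. Since $\|y_\eta-y\|\to0$ as $\eta\searrow0$, we obtain $y\in X_0$.

The interval $[-Mx,Mx]$ is weakly compact in $L^1(\lambda)$, so the sequence $(T(1/k)x)_k$ has a weak cluster point $z$ in it. By Mazur's theorem there are $z_n$ in the convex hull of $\{T(1/k)x:k\ge n\}$ with $\|z_n-z\|\to0$. Hence $z\in X_0$. For $0<t\le1$ we have $\|T(t)z_n-T(t)z\|\to0$ and
$$|T(t)z_n-T(t)x|\le\omega_{1/n}(T(t)x)\downarrow0 .$$
Therefore $T(t)z=T(t)x$ for $0<t\le1$, and then for all $t>0$. This proves \eqref{claim}.

By \eqref{claim}, $\sup_{0<h\le\delta}|T(h)x-z|=\omega_\delta(z)\downarrow0$. So $Px:=z$ is the order limit of $T(h)x$ as $h\searrow0$. It defines a positive linear operator $P$ satisfying (ii). This operator maps $X$ into $X_0$ and fixes $X_0$ pointwise, so it is a projection. The identities in (i) follow from \eqref{claim}. The description of $\ker P$ follows from $T(t)P=T(t)$ and (ii). Finally, for $0<s\le t\le k$ with $t-s\le\delta$,
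$$|T(t)x-T(s)x|=|T(s)(T(t-s)z-z)|\le M^k\omega_\delta(z).$$
Since $M^k\omega_\delta(z)\downarrow0$, this gives (iii).
\end{proof}

We can now state the main result of the paper.

\begin{thm}\label{main}
Let $X$ be a stable function lattice, for instance $L^p(\mu)$ with $0<p<\infty$ or a Banach lattice with order continuous norm. For a positive semigroup $(T(t))_{t\ge0}$ on $X$ the following assertions are equivalent.
\begin{enumerate}[\upshape(i)]
\item $(T(t))_{t\ge0}$ is relatively uniformly continuous.
\item $(T(t))_{t\ge0}$ is locally order bounded and non-degenerate.
\end{enumerate}
If the semigroup is merely locally order bounded, then $T(t)x\goesru T(s)x$ as $t\to s$ for all $s>0$ and $x\in X$, and $T(h)x\goesru Px$ as $h\searrow0$, where $P$ is a positive projection with kernel $\bigcap_{t>0}\ker T(t)$.
\end{thm}

\begin{proof}
We begin with the last statement. As $X$ is stable, the semigroup is order equicontinuous, so Theorem \ref{order} applies. By stability again, the suprema in parts (ii) and (iii) of that theorem tend to zero relatively uniformly along $\delta=1/n$. This is the assertion.

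(ii)$\Rightarrow$(i) The projection $P$ is injective, so $P=I$.

(i)$\Rightarrow$(ii) If $u$ regulates $T(h)x\goesru x$, then $|T(h)x|\le|x|+u$ for small $h$. If moreover $T(h)x=0$ for all $h>0$, then $x=0$ by uniqueness of limits.
\end{proof}

Under (E1) the positive operator $P$ fixes an ru-dense set, so $P=I$. Thus Theorem \ref{main} contains the extension theorem on stable function lattices. It also contains the equivalence of relative uniform continuity and local order boundedness from \cite[Theorem 2.1]{GK24} when the norm is order continuous.

\begin{rem}
Theorem \ref{order} is also useful on lattices that are not stable. Let $\mu$ be finite, and let $(T(t))_{t\ge0}$ be a positive semigroup on $L^\infty(\mu)$ with $T(t)\one\le\one$. Suppose that a weak type estimate $\mu(Mf>c)\le Cc^{-p}\|f\|_p^p$ holds for some $0<p<\infty$. Then the semigroup is order equicontinuous. Hence $T(h_n)f\to Pf$ almost everywhere for every bounded $f$ and every sequence $h_n\searrow0$, although no continuity or measurability was assumed.
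\end{rem}

\section{Sharpness of the hypotheses}\label{sec:sharp}

In this section we examine the assumptions of Theorem \ref{main} and of the extension theorem. We first show that stability is exactly what is needed.

\begin{thm}\label{characterization}
For a function lattice $X$ the following assertions are equivalent.
\begin{enumerate}[\upshape(i)]
\item $X$ is stable.
\item Every non-degenerate, locally order bounded positive semigroup on $X$ is relatively uniformly continuous.
\end{enumerate}
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii) is contained in Theorem \ref{main}.

(ii)$\Rightarrow$(i) Let $x_n\downarrow0$ and put $u=x_1$. By Egorov's theorem there are measurable sets $E_1\subset E_2\subset\dots$, whose union is $\{u>0\}$ up to a null set, such that $x_n/u\to0$ uniformly on each $E_k$. Let $b$ be the function that equals $k$ on $E_k\setminus E_{k-1}$, where $E_0=\emptyset$, and vanishes outside the union. The operators $T(t)f=e^{-tb}f$ are injective, satisfy $0\le T(t)\le I$, and form a semigroup. By (ii), $T(h)u\goesru u$ with some regulator $w$.

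Given $\varepsilon>0$, choose $k$ with $(1-e^{-b/k})u\le\varepsilon w$. On $\{u>0\}\setminus E_k$ we have $b>k$, and therefore $x_n\le u\le2\varepsilon w$. On $E_k$ we have $x_n\le\varepsilon u$ for large $n$. Hence $u+2w$ regulates $x_n\goesru0$.
\end{proof}

For Banach lattices no representation by functions has to be assumed.

\begin{cor}\label{banach}
For a Dedekind $\sigma$-complete Banach lattice $X$ the following assertions are equivalent.
\begin{enumerate}[\upshape(i)]
\item The norm of $X$ is order continuous.
\item Every non-degenerate, locally order bounded positive semigroup on $X$ is relatively uniformly continuous.
\item Every such semigroup is a $C_0$-semigroup.
\end{enumerate}
\end{cor}

\begin{proof}
(i)$\Rightarrow$(ii) follows from Example \ref{examples}(b) and Theorem \ref{main}.

(ii)$\Rightarrow$(iii) Positive operators on $X$ are bounded, and relative uniform convergence implies norm convergence.

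(iii)$\Rightarrow$(i) If the norm is not order continuous, there is an order bounded disjoint sequence $(x_k)$ in $X_+$ with $\|x_k\|\ge1$, see \cite[Theorem 2.4.2]{MN91}. Let $P_k$ be the band projection generated by $x_k$, and define
$$T(t)y=y-\sum_{k=1}^\infty(1-e^{-kt})P_ky,$$
where the series converges in order. This operator acts as $e^{-kt}$ on $P_kX$ and as the identity on the disjoint complement of all the $x_k$. We obtain a semigroup of injective operators with $0\le T(t)\le I$. For $x=\sup_kx_k$ we have $x-T(1/k)x\ge(1-e^{-1})x_k$, so this semigroup is not strongly continuous.
\end{proof}

\begin{ex}
Choose a positive null sequence $(t_n)$ that is linearly independent over $\QQ$, and an additive function $\alpha\colon\RR\to\RR$ with $\alpha(t_n)=\frac12$ for all $n$.
\begin{enumerate}[(a)]
\item Positivity cannot be omitted from Theorem \ref{main}. The rotations of $\RR^2$ by the angles $2\pi\alpha(t)$ form a non-degenerate semigroup with order bounded orbits, and $T(t_n)=-I$.
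\item Order boundedness is needed up to time zero, and compactness cannot replace it. On $L^p(\RR/\ZZ)$, $1\le p<\infty$, let $H(t)$ be the heat semigroup and $R(s)$ the translation by $s$. The operators $T(t)=H(t)R(\alpha(t))$ form a semigroup of injective positive contractions. Its orbits are relatively compact on $[0,1]$ and order bounded on $[a,\infty)$ for every $a>0$. Nevertheless $T(t+t_n)f\to R(\frac12)T(t)f$, so the semigroup is not strongly continuous at any time. In particular, the theorem of \cite{Glu25} does not extend to these spaces as it stands.
\item On $\C_c(\RR)$, $\Lip(\RR)$, $\UC(\RR)$ and $\C(\RR)$, the other main examples of \cite{KK20}, hypothesis (E1) cannot be replaced by non-degeneracy. Let $(\psi_s)_{s\in\RR}$ be the flow of a non-zero smooth vector field supported in $[0,1]$, and put $T(t)f=f\circ\psi_{\alpha(t)}$. These operators are positive and bijective. They satisfy $|T(t)f-f|\le2\max_{[0,1]}|f|\cdot w$ for any compactly supported Lipschitz function $w\ge\one_{[0,1]}$. However, $T(t_n)f=f\circ\psi_{1/2}$ for all $n$.
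\end{enumerate}
\end{ex}

One may also ask whether (E1) and (E2) together suffice on every vector lattice, that is, whether property $(D)$ can simply be deleted from the extension theorem. The answer is negative, already for multiplication semigroups on a function lattice.

\begin{prop}\label{noD}
There are a function lattice $X$ and a positive semigroup on $X$ that satisfies \textup{(E1)} and \textup{(E2)} but is not relatively uniformly continuous.
\end{prop}

\begin{proof}
For $f\colon\NN\times\NN\to\RR$ put $a_i(f)=\sup_j|f(i,j)|\in[0,\infty]$. Let $X$ be the ideal of all $f$ with $a_i(f)\to0$ as $i\to\infty$. Thus finitely many rows of $f$ may be unbounded. Define
$$(T(t)f)(i,j)=e^{-tj}f(i,j).$$
Since $0\le T(t)\le I$, condition (E2) holds.

Let $D$ consist of the functions with finitely many non-zero rows. For $f\in D$, the function $u(i,j)=j|f(i,j)|$ belongs to $X$, and $|T(h)f-f|\le hu$. For $f\in X$, let $f_n\in D$ be obtained by keeping the first $n$ rows. Then $|f|^{1/2}\in X$, and for large $n$,
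$$|f-f_n|\le\sup_{i>n}a_i(f)^{1/2}\cdot|f|^{1/2}.$$
So $D$ is ru-dense, and (E1) holds.

Now take $f(i,j)=1/i$, and suppose that $w\in X$ regulates $T(h)f\goesru f$. Choose $i$ with $a_i(w)<\infty$. Then $a_i(T(h)f-f)\to0$ as $h\searrow0$. This is impossible, since $a_i(T(h)f-f)=1/i$ for every $h>0$.
\end{proof}

\section*{Further remarks}

Theorem \ref{characterization} and Corollary \ref{banach} settle the question for function lattices and for Dedekind $\sigma$-complete Banach lattices. We do not know whether Theorem \ref{main} remains true on every Dedekind complete vector lattice with stable order convergence. Our proof uses an order continuous integral, both in Lemma \ref{defect} and in the construction of $\nu$. It therefore does not apply to the space $L^0$ built on the submeasure of M.~Talagrand \cite{Tal08}.

\end{document}
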